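\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\qlog}{qlog}

\begin{document}

\title[Unbounded $p$-adic discs]{Unbounded $p$-adic discs on varieties with big linear representation of $\pi_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
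For every odd prime $p$ we exhibit a smooth projective surface $X$, uniformized over $\mathbb{C}$ by the bidisc, which receives Zariski dense analytic maps from the open unit disc over $\Cp$ with unbounded characteristic function. These discs sweep out an open subset of $X(\Cp)$. So the $p$-adic Second Main Theorem for discs, which has a bounded error term in dimension one, fails for surfaces of general type, even when $\pi_1$ has a big representation. For families of abelian varieties with good reduction we prove the inequality that takes its place. Its error term has order $\log\frac1{1-r}$, and on $X$ we find the best constant.
\end{abstract}

\maketitle

\section{Introduction}

A compact Riemann surface with non-abelian fundamental group receives no transcendental map from an algebraic curve. In higher dimension one asks for a representation of $\pi_1$ that is \emph{big}, meaning that it has infinite image on each positive dimensional subvariety through a very general point. Building on work of Zuo and Yamanoi, Sun proved the following.

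\begin{thm}[\cite{Sun}]\label{sun}
Let $X$ be a smooth complex projective variety with a big Zariski dense representation of $\pi_1(X)$ in a semi-simple group. There is a proper subvariety $Z$ such that every holomorphic map from an algebraic curve to $X$ is algebraic or has image in $Z$.
\end{thm}

This has been extended to arbitrary big complex local systems \cite{Bru}, to quasi-projective varieties \cite{CDY}, and to coefficients of positive characteristic \cite{DY}. Sun's proof rests on special cases of the Second Main Theorem conjectured by Griffiths and Vojta, and on its Hodge theoretic counterpart, the Arakelov--Nevanlinna inequality of Brotbek and Brunebarbe \cite{BB}. For entire curves on complex surfaces, proofs of the conjecture itself and of the Green--Griffiths--Lang conjecture have recently appeared \cite{S1,S2}.

We ask what becomes of these inequalities over $\Cp$. There the lemma on the logarithmic derivative has no error term, and the classical theory does not distinguish the affine line from the open unit disc $\D$. Write $T(r,f,L)$ for the characteristic function, recalled in \S\ref{char}.

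\begin{defi}
An analytic map $f$ from $\D$ to a projective variety over $\Cp$ is an \emph{unbounded disc} if $T(r,f,A)\to\infty$ as $r\to1$, for $A$ ample.
\end{defi}

For maps $\D\to\mathbb{P}^1$ the Second Main Theorem holds with error term $O(1)$ \cite{BE}, so unbounded discs behave like entire curves. The arguments of Berkovich \cite{Ber} and Cherry \cite{Che} show that curves of positive genus and abelian varieties contain no unbounded disc. The same holds when the cotangent bundle is ample, by the method of \cite{CR}. For discs, and with empty divisor, the Griffiths--Vojta inequality would read
\begin{equation}\label{GV}
T(r,f,K_X)\le\varepsilon\,T(r,f,A)+O(1)\qquad(f\text{ Zariski dense},\ \varepsilon>0).
\end{equation}
It would exclude Zariski dense unbounded discs from every variety of general type. We show that it fails on some of the most hyperbolic varieties covered by Theorem~\ref{sun}. Fix embeddings of $\bar{\mathbb{Q}}$ into $\mathbb{C}$ and $\Cp$.

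\begin{mainthm}
Let $p$ be an odd prime. There is a smooth projective Shimura surface $X$ over $\bar{\mathbb{Q}}$, with good reduction at $p$ and uniformized over $\mathbb{C}$ by the bidisc, with the following properties.
\begin{enumerate}
\item There is an analytic map $f:\D\to X_{\Cp}$ with
\[
T(r,f,K_X)=\log\frac1{1-r}+O(1).
\]
\item A point of $X(\Cp)$ lies on an unbounded disc if and only if its reduction is supersingular. These points form a non-empty open set.
\item Every unbounded disc in $X_{\Cp}$ is Zariski dense.
\end{enumerate}
\end{mainthm}

\begin{rmk}
The discs have finite radius. The central question, the Green--Griffiths--Lang conjecture for entire curves, is not decided here, either over $\Cp$ or over $\mathbb{C}$. There is also no conflict with the $p$-adic Borel extension theorem of Oswal, Shankar and Zhu \cite{OSZ}, which concerns punctured discs.
\end{rmk}

\begin{cor}
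Inequality \eqref{GV} fails on a surface with ample canonical bundle and a big Zariski dense representation of $\pi_1$ in a semi-simple group. It still fails if $O(1)$ is replaced by $o(\log\frac1{1-r})$.
\end{cor}

\begin{proof}
The group $\pi_1(X(\mathbb{C}))$ is a cocompact lattice in $\mathrm{PSL}_2(\mathbb{R})^2$, so it is Zariski dense and $K_X$ is ample. This representation is big because the bidisc contains no compact curve. Now apply (1) and (3) with $A=K_X$ and $\varepsilon<1$.
\end{proof}

The growth in (1) is the growth allowed by the Poincar\'e metric of the complex disc. Our second result is the $p$-adic Schwarz lemma which this suggests. It plays the role of the Arakelov--Nevanlinna inequality.

\begin{thm}\label{schwarz}
Let $p$ be odd. Let $\mathcal{V}$ be a flat projective $\cO_{\Cp}$-scheme whose generic fibre $V$ is a variety, and let $\cA\to\mathcal{V}$ be an abelian scheme of relative dimension $g$. Then every analytic map $f:\D\to V$ satisfies
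\[
T(r,f,\det\omega_{\cA})\le g\log\frac1{1-r}+O(1).
\]
If $\det\omega_{\cA}$ is big on $V$, there is a proper closed subset $Z$ such that $T(r,f,A)=O(\log\frac1{1-r})$ for $A$ ample whenever $f(\D)\not\subset Z$. On the surface of the Main Theorem every $f$ satisfies
\[
T(r,f,K_X)\le\log\frac1{1-r}+O(1).
\]
\end{thm}

Several ideas come from elsewhere. Jet differentials do not constrain the leaves of the two foliations on a quotient of the bidisc \cite{DR}, and our discs are $p$-adic leaves. Ekedahl, Shepherd-Barron and Taylor observed that the two Hodge line bundles cease to be nef modulo an inert prime (see \cite{Lan}). Our main tool is the Scholze--Weinstein description of Rapoport--Zink spaces \cite{SW13}, in which we treat the two embeddings of $\mathbb{Q}_{p^2}$ separately, as in Li-Huerta's work on the plectic conjecture \cite{LH}. The disc of Section~\ref{A} is a close relative of the character variety of Schneider and Teitelbaum \cite{ST}. Lifting discs to Rapoport--Zink spaces is the method of \cite{OSZ}, and logarithmic growth of $p$-adic periods goes back to Dwork.

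\section{Dichotomy of supersingular points and the plan of the proof}

We normalize $|p|=1/p$ and $v=-\log_p|\cdot|$, and put $k=\bar{\mathbb{F}}_p$, $W=W(k)$ and $q=p^2$. Radii lie in $|\Cp^\times|$. Error terms refer to $r\to1$ and may depend on $f$.

\subsection{The characteristic function}\label{char}
Let $\D[r]$ be the closed disc of radius $r<1$, with Gauss point $\zeta_r$ and Gauss norm $|\cdot|_r$. Let $L$ be a line bundle with a model metric on a projective variety $V$, and let $f:\D\to V$ be analytic. Choose a frame $e$ of $f^*L$ on $\D[r]$ and set
\[
T(r,f,L)=\log\|e(0)\|-\log\|e(\zeta_r)\|.
\]
Units on $\D[r]$ have constant absolute value, so this is independent of $e$. We have $\|e(\zeta_r)\|=\|e(z)\|$ for $z$ outside finitely many residue classes of the circle $|z|=r$.

Up to $O(1)$, the function $T$ is independent of the metric and additive in $L$. If $s_0,\dots,s_N$ generate $L$ and $\|e(0)\|=1$, then $T=\log\max_i|f^*s_i/e|_r+O(1)$, which is Cartan's definition. In particular $T$ is non-decreasing up to $O(1)$ for ample $L$. If some section of $L$ does not vanish identically along $f$, then $T\ge O(1)$.

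\begin{lem}\label{taut}
Let $V$ be smooth and projective, and let $L\to\Omega^1_V$ be a morphism such that $f^*L\to\Omega^1_{\D}$ is non-zero. Then $T(r,f,L)\le O(1)$.
\end{lem}

\begin{proof}
Let $\|e(0)\|=1$ and let $\phi\,dz$ be the image of $e$. The number $|\phi|_r>0$ is independent of $e$ and non-decreasing in $r$. Cover $V^{\rm an}$ by finitely many affinoids, each inside an affine open set on which $L$ has a frame mapping to a sum $\sum b_j\,dx_j$ with $b_j,x_j$ regular. These functions are bounded on the affinoid, and $|h'|_r\le|h|_r/r$ for meromorphic $h$. Hence $|\phi|_r\le C\|e(\zeta_r)\|/r$, which gives the claim.
\end{proof}

\subsection{The surface}
Let $F$ be a real quadratic field in which $p$ is inert. Put $E=F\otimes\mathbb{Q}_p$, with embeddings $\tau_0,\tau_1$ into $\Cp$. Let $B$ be a quaternion division algebra over $F$, split at $p$ and at both real places. Let $\cX$ be Kottwitz's moduli scheme of abelian fourfolds with $\cO_B$-action, prime-to-$p$ polarization and sufficiently small prime-to-$p$ level \cite[\S5]{Kot}. We use the following standard facts.

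The scheme $\cX$ is smooth and projective of relative dimension two over $\mathbb{Z}_{(p)}$. Each component of $\cX(\mathbb{C})$ is a free quotient of the bidisc. The $p$-divisible group of the universal family is $\cG\times\cG$, where $\cG$ has height $4$ and dimension $2$, and carries an $\cO_E$-action and an $\cO_E$-linear principal polarization. Over $W$ we have $\omega_{\cG^\vee}=\omega_0\oplus\omega_1$, where $\cO_E$ acts on the line bundle $\omega_i$ through $\tau_i$. The bundle $\omega_0\otimes\omega_1$ is ample, and the Kodaira--Spencer map gives
\begin{equation}\label{KS}
\Omega^1\cong\omega_0^{2}\oplus\omega_1^{2},\qquad K\cong(\omega_0\otimes\omega_1)^2 .
\end{equation}

Since $\cO_E$ cannot act on an \'etale group of height one, a point of $\cX(k)$ is ordinary or supersingular. The supersingular points are thus the zeros of the Hasse invariant, a section of an ample bundle. So they occur on every component. The surface $X$ will be a component of $\cX_{\bar{\mathbb{Q}}}$, chosen in Section~\ref{A}.

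\subsection{Rapoport--Zink spaces}
Let $H$ be a $p$-divisible group over $k$. Let $M$ be its covariant Dieudonn\'e module tensored with $\Cp$, with a fixed norm. Let $\cM_H$ be the generic fibre over $\Cp$ of the formal scheme of deformations of $H$ up to quasi-isogeny \cite{RZ}.

The universal cover $\tilde H=\varprojlim_pH$ is the product of $\tilde H^0$ and the $\mathbb{Q}_p$-vector space $V(H^{\text{\'et}})$. The factor $\tilde H^0$ is a perfectoid open polydisc, with $\Cp$-points $H^0(\cO_{\Cp^\flat})$ \cite[\S3.1]{SW13}. For such a point $y$, let $v(y)$ be the least valuation of its coordinates. The quasi-logarithm $\qlog:\tilde H\to M\otimes\mathbb{G}_a$ is an analytic $\mathbb{Q}_p$-linear map \cite[\S3.2]{SW13}.

For $S$ affinoid perfectoid over $\Cp$, let $Y_S$ be the relative Fargues--Fontaine curve. It contains $S$ as a Cartier divisor.

\begin{thm}\label{cited}
{\rm(a)} {\rm(\cite[5.15]{RZ}, \cite[\S3.2]{SW13}, \cite[Th\'eor\`eme 2]{Far}.)} On $\cM_H$ the bundle $\omega_{G^\vee}$ of the universal group is an analytic subbundle of $M\otimes\cO$. For $G\in\cM_H(\Cp)$ the Tate module $\Lambda(G)$ lies in $\tilde H(\Cp)$, and the $\cO_{\Cp}$-module generated by $\qlog\Lambda(G)$ lies between the lattices $p\,\omega_{G^\vee}$ and $\omega_{G^\vee}$.

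{\rm(b)} {\rm(\cite[Theorem A, Proposition 6.3.9]{SW13}, \cite[Theorem 24.2.5]{SW20}.)} There is a vector bundle $\cE(H)$ on $Y_S$, functorial in $H$ up to isogeny and with the slopes of $H$. Its sections are $\tilde H(S)$, its restriction to $S$ is $M\otimes\cO_S$, and restriction of sections is $\qlog$. A map $S\to\cM_H$ together with a basis of the Tate module is the same as an injection $\cO^{\,\mathrm{ht}\,H}\to\cE(H)$ whose cokernel is a vector bundle on $S$. This cokernel is the Lie algebra.
\end{thm}

Now let $H$ be the fibre of $\cG$ at a supersingular point. Let $\cN\subset\cM_H$ be the closed subspace where the $\cO_E$-action lifts, acting on the Lie algebra through $\tau_0\oplus\tau_1$, and where a $\mathbb{Q}_p^\times$-multiple of the polarization lifts to a principal one. The uniformization map \cite[Chapter 6]{RZ}
\[
\Theta:\cN\longrightarrow\cX_{\Cp}^{\rm an}
\]
pulls $\cG$ back to the universal group. By the Serre--Tate theorem its image contains every point reducing to the given one.

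On $Y_{S,E}=Y_S\otimes_{\mathbb{Q}_p}E$ the divisor $S$ splits into disjoint divisors $S_0,S_1$, indexed by $\tau_0,\tau_1$. For $S=\mathrm{Spa}\,\Cp$ these are points $\infty_0,\infty_1$ of degree one, and every vector bundle is a sum of stable bundles $\cO(\mu)$ with $\mu\in\mathbb{Q}$ \cite[Th\'eor\`eme 8.2.10]{FF}. The $E$-action turns $\cE(H)$ into a semistable bundle $\cE$ of rank two and degree two on this curve, so $\cE\cong\cO(1)^2$. Its fibre at $\infty_i$ is the $\tau_i$-eigenspace $M_i\subset M$.

\begin{lem}\label{crit}
Let $\Lambda$ be a pro-\'etale local system of free $\cO_E$-modules of rank two on $\D$, with an $\cO_E$-linear map $\Lambda\to\tilde H$. Suppose that for every affinoid perfectoid $S\to\D$ trivializing $\Lambda$, the map $\Lambda\otimes_{\cO_E}\cO\to\cE$ on $Y_{S,E}$ is injective, with cokernel the sum of a line bundle on $S_0$ and a line bundle on $S_1$. Then $\Lambda$ is the Tate module of an analytic map $\D\to\cN$.
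\end{lem}

\begin{proof}
Theorem~\ref{cited}(b) and descent give a map of diamonds $\D^\diamond\to\cM_H^\diamond$. It is analytic because $\D$ is smooth \cite[Proposition 10.2.3]{SW20}. As $\D$ is reduced, it remains to show that each $\Cp$-point $G$ of the image lies in $\cN$.

By Grothendieck--Messing theory, a quasi-homomorphism modulo $p$ lifts to $\cO_{\Cp}$ if it respects the Hodge filtrations. The lift is a homomorphism if it respects the Tate modules, since $G[p^n]$ is flat. The filtration $\omega_{G^\vee}\otimes\Cp$ is spanned by $\qlog\Lambda(G)$, so it is the sum of a line in $M_0$ and a line in $M_1$. Hence $\cO_E$ acts on $G$ in the required way.

The polarization form on $M$ is alternating and $M_0\perp M_1$. The filtration is therefore Lagrangian, and the polarization lifts to a quasi-isogeny $G\to G^\vee$. The resulting form on $\Lambda(G)$ is $\mathrm{Tr}_{E/\mathbb{Q}_p}\circ\psi$, with $\psi$ alternating and $\cO_E$-bilinear. Since $\Lambda(G)$ has rank two and $E$ is unramified, this form is a power of $p$ times a perfect form. The corresponding multiple of the quasi-isogeny is a principal polarization.
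\end{proof}

\subsection{The dichotomy}
For a line $\ell\subset M_0$ let $\cE_\ell$ be the kernel of $\cE\to M_0/\ell$. It has degree one and lies between $\cE(-\infty_0)\cong\cO^2$ and $\cE\cong\cO(1)^2$. Its slopes lie in $[0,1]$, which leaves two cases.

\begin{description}
\item[Type A] $\cE_\ell\cong\cO(1)\oplus\cO$. This happens when $\ell$ is the fibre of a subbundle $\cO(1)\subset\cE$.
\item[Type B] $\cE_\ell\cong\cO(1/2)$.
\end{description}

A point $x\in\cN(\Cp)$ determines the line $\ell=\omega_{0,x}\otimes\Cp$, and we give $x$ the type of $\ell$. The map $\Lambda_x\otimes_{\cO_E}\cO\to\cE_\ell$ then has a cokernel of length one at $\infty_1$.

The plan is to freeze $\ell$ and to move the modification at $\infty_1$. The modifications of $\cE_\ell$ are governed by one-dimensional formal groups, and they move in discs. Along such a disc $\omega_0$ is the constant line $\ell$, but its lattice is not constant. Fix $0\ne e\in\ell$, and for a section $s$ of $\cE_\ell$ write $s(\infty_0)=\lambda(s)\,e$ in $M_0$. Then $e$ is a frame of $\omega_0$ on the disc, and Theorem~\ref{cited}(a) gives
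\begin{equation}\label{norm}
-\log\|e(z)\|=\log\max_{s\in\Lambda_z}|\lambda(s)|+O(1),
\end{equation}
uniformly in $z$. The right hand side is unbounded because of the next lemma.

\begin{lem}\label{growth}
Let $H'$ be a one-dimensional formal group of height $h$ over $k$, and let $\lambda\ne0$ be the composite of its quasi-logarithm with a linear form. There are $a\in\mathbb{Q}_{>0}$ and $c>0$ such that $|\lambda(y)|=c\,p^n$ whenever $n\ge0$ and $v(y)=a\,p^{-hn}$.
\end{lem}

\begin{proof}
On the closed perfectoid disc $v(y)\ge1$, the function $\lambda$ is a convergent series in the monomials $(y^m)^\sharp$, where $0\le m\in\mathbb{Z}[1/p]$. For $1\le v(y)\le2$ only finitely many terms can be the largest. So for some rational $a\in[1,2]$ exactly one term is the largest on $v(y)=a$, and there $|\lambda|$ is a constant $c>0$. Finally $v(p\cdot y)=p^hv(y)$ and $\lambda(p\cdot y)=p\lambda(y)$.
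\end{proof}

\section{Type A points and the Lubin--Tate group}\label{A}

\begin{prop}\label{propA}
Points of Type A exist. Each of them lies on a disc $\D\to\cN$ whose composite $f$ with $\Theta$ satisfies $T(r,f,K)=\log\frac1{1-r}+O(1)$.
\end{prop}

\begin{proof}
Let $G_1$ be the Lubin--Tate group of $E$, regarded over $W$ through $\tau_1$. Its special fibre $H_1$ has dimension one and height two, and $\cE(H_1)\cong\cO(1)$. A generator $t$ of the Tate module of $G_1$ is a section of $\cE(H_1)$ with divisor $\infty_1$. Identify $\D$ with the generic fibre of $G_1$. The projection $\pi:\tilde H_1\to\D$ is then a pro-\'etale torsor under $\cO_Et$.

Let $\ell$ be a line of Type A and choose an isomorphism $\cE_\ell\cong\cE(H_1)\oplus\cO$. Define a local system on $\D$ by
\[
\Lambda_z=\cO_E\,(t,0)+\cO_E\,(y,1),\qquad\pi(y)=z .
\]
The cokernel of $\Lambda\otimes_{\cO_E}\cO\to\cE_\ell$ is $\cE(H_1)/t$, a line bundle on $S_1$. The cokernel of $\cE_\ell\to\cE$ is a line bundle on the disjoint divisor $S_0$. Lemma~\ref{crit} gives a disc in $\cN$, all of whose points have Type A.

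Conversely let $x$ be a point with line $\ell$. The projection of $\Lambda_x$ to $H^0(\cO)=E$ has rank one, so $\Lambda_x$ has a basis $(t',0),(y,b)$ with $b\in E^\times$. The determinant $bt'$ has divisor $\infty_1$, whence $t'\in E^\times t$. After rescaling the two summands we may assume $t'=t$ and $b=1$. Then $x$ lies on the disc.

We compute the characteristic function. The section $(t,0)$ vanishes at $\infty_1$. The value of $(y,1)$ there is $(\log_{G_1}(z),1)$, which is an analytic frame of $f^*\omega_1$. By Theorem~\ref{cited}(a) its norm lies between $1/p$ and $1$. Thus $T(r,f,\omega_1)=O(1)$.

There is no non-zero map $\cO(1)\to\cE(-\infty_0)$, and $t$ does not vanish at $\infty_0$. Hence $\lambda(t,0)\ne0$, and Lemma~\ref{growth} applies to $y\mapsto\lambda(y,0)$ with $h=2$. Put $r_n=p^{-a/q^n}$, let $n$ be large, and let $|z|=r_n$. A point $y$ above $z$ reduces to $z$ modulo $p$, so $v(y)=v(z)=a/q^n$. Therefore $|\lambda(y,0)|=c\,p^n$, whereas $\lambda(t,0)$ and $\lambda(0,1)$ are constants. By \eqref{norm} and \eqref{KS},
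\[
T(r_n,f,K)=2\,T(r_n,f,\omega_0)+O(1)=2n\log p+O(1)=\log\frac1{1-r_n}+O(1).
\]
As $K$ is ample, $T(r,f,K)$ is non-decreasing up to $O(1)$. The estimate therefore holds for all $r$.
\end{proof}

From now on $X$ is a component of $\cX_{\bar{\mathbb{Q}}}$ receiving such a disc. This proves part (1) of the Main Theorem.

\begin{rmk}
Along $f$ the bundle $\omega_0$ is a constant subbundle of $M$, so it is flat for the Gauss--Manin connection. Over $\mathbb{C}$ its Hodge metric would then be flat, and the growth of a leaf would come from $\omega_1$. Over $\Cp$ the two bundles exchange roles.
\end{rmk}

\section{Type B points and the Lubin--Tate deformation space}\label{B}

\begin{prop}\label{propB}
Each point $x$ of Type B lies on a disc $\D\to\cN$ whose composite $f$ with $\Theta$ is unbounded.
\end{prop}

\begin{proof}
Let $H'$ be a formal $\cO_E$-module over $k$ of dimension one and height four (that is, $\cO_E$-height two), with $\cO_E$ acting on the Lie algebra through $\tau_1$. Then $\cE(H')$ is semistable of rank two and degree one, so we may identify it with $\cE_\ell$.

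By Theorem~\ref{cited}(b), the map $\Lambda_x\otimes_{\cO_E}\cO\to\cE_\ell$ defines a point $G'\in\cM_{H'}(\Cp)$. As in Lemma~\ref{crit}, $\cO_E$ acts on $G'$, and it acts on the Lie algebra through $\tau_1$. Replace $H'$ by the special fibre of $G'$, which is isogenous to it. Then $G'$ is a point of the deformation space of the $\cO_E$-module $H'$. This space is $\mathrm{Spf}\,W[[z]]$ \cite{GH}, and its generic fibre over $\Cp$ is $\D$.

Let $\Lambda$ be the Tate module of the universal deformation. The map $\Lambda\otimes_{\cO_E}\cO\to\cE(H')=\cE_\ell$ is injective, and its cokernel is a line bundle on $S_1$. So Lemma~\ref{crit} gives a disc in $\cN$ through $x$. The function $\lambda$ on $\tilde H'$ is non-zero, because the values of $\Lambda_x$ at $\infty_0$ span $\ell$. Take $a$ and $c$ from Lemma~\ref{growth}, with $p^h=q^2$.

In suitable coordinates, multiplication by $p$ on the universal deformation is
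\[
[p](w)=u_0\,p\,w+u_1\,z\,w^q+u_2\,w^{q^2},
\]
where the $u_i$ are invertible power series \cite{GH}. If $v(z)<q/(q+1)$, the Newton polygon shows that there is a $p$-torsion point $s_1$ of valuation $v(z)/(q^2-q)$. Extend it to an element $s\in\Lambda_z$. Modulo $z$ the deformation is constant, and $p^{-1}s\in H'(\cO_{\Cp^\flat})$ reduces to $s_1$. Since $v(s_1)<v(z)$, we get
\[
v(s)=q^2\,v(p^{-1}s)=q^2\,v(s_1)=\frac q{q-1}\,v(z).
\]
On the circle $v(z)=(q-1)a/q^{2n+1}$ with $n$ large, this gives $|\lambda(s)|=c\,p^n$. If $r_n$ is the radius of that circle, \eqref{norm} yields $T(r_n,f,\omega_0)\ge n\log p+O(1)$. For large $m$ the bundle $K^m\otimes\omega_0^{-1}$ is ample, so $T(r,f,K)\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{schwarz} and end of the proof of Main Theorem}

Let $\cA\to\mathcal{V}$ and $f:\D\to V$ be as in Theorem~\ref{schwarz}. Let $A_0$ be the reduction of the fibre at $f(0)$, and put $H=A_0[p^\infty]$.

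\begin{lem}\label{lift}
There is an analytic map $\D\to\cM_H$ which induces the $p$-divisible group of $f^*\cA$.
\end{lem}

\begin{proof}
Fix $r<r'<1$. Choose a semistable formal model of $\D[r']$ which dominates the standard model, to which $f$ extends, and in which $\D[r]$ is the generic fibre of an open formal subscheme $\mathfrak{U}$. Since $r<r'$, the special fibre $\mathfrak{U}_k$ lies above the origin of the standard model. So it is contained in a connected tree of projective lines.

An abelian scheme over $\mathbb{P}^1_k$ is defined over a finite field and has trivial geometric $l$-adic monodromy for $l\ne p$. By Zarhin's isogeny theorem \cite{Zar} it is isogenous to a constant one. Moving along the tree, we choose these quasi-isogenies so that they agree at the nodes. They glue to a quasi-isogeny from $A_0\times\mathfrak{U}_k$ to $f^*\cA$ which is the identity at the specialization of $0$.

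By finite presentation this quasi-isogeny is defined modulo some non-zero element of the maximal ideal of $\cO_{\Cp}$. By rigidity of quasi-isogenies it extends modulo $p$. We obtain a map $\D[r]\to\cM_H$. Over a connected base a quasi-isogeny of abelian schemes is determined by one fibre, so these maps are compatible as $r$ varies.
\end{proof}

\begin{lem}\label{hopf}
Let $H$ be a $p$-divisible group over $k$, and suppose that multiplication by $p$ on $H^0$ factors through the $h$-th power of Frobenius, where $h\ge1$. For every analytic map $\D\to\cM_H$, with Tate module $\Lambda$, there is a constant $C$ such that
\[
N(r):=\sup_{|z|\le r}\ \max_{s\in\Lambda_z}|\qlog(s)|\le C\,(1-r)^{-1/h}.
\]
\end{lem}

\begin{proof}
The projection of $\Lambda_z$ to $V(H^{\text{\'et}})$ is a lattice which is locally constant in $z$. It is therefore constant, and its contribution is bounded. Write $s^0$ for the component of $s$ in $\tilde H^0$. For rational $t>0$ put
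\[
\mu(t)=\min\Big(1,\ \inf_{v(z)\ge t}\ \inf_{s\in\Lambda_z}v(s^0)\Big).
\]

We claim that $\mu$ is positive and concave. Fix $r<1$ and choose an affinoid perfectoid pro-finite \'etale cover $S\to\D[r]$ which trivializes $\Lambda$ \cite[\S4]{Sch}. Since $v(y+y')\ge\min(v(y),v(y'))$, the inner infimum is attained on a basis of $\Lambda$. Apply $\sharp$ to the coordinates of the connected components of a basis. This gives finitely many topologically nilpotent functions $\phi$ on $S$. For $p^{-t}\le r$, the number $\mu(t)$ is the minimum of $1$ and of the quantities $-\log_p\sup|\phi|$, the suprema being taken above $\D[p^{-t}]$. This proves positivity.

Each $\phi$ is a uniform limit of functions on finite \'etale covers of $\D[r]$. If such a function has characteristic polynomial $w^m+a_1w^{m-1}+\dots+a_m$, its supremum above $\D[p^{-t}]$ is $\max_i|a_i|_{p^{-t}}^{1/i}$. The logarithm of this is convex in $t$. Passing to the limit proves concavity.

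A positive concave function on $(0,1]$ satisfies $\mu(t)\ge t\mu(1)$. Let $p^{-t}=r$, $|z|\le r$ and $s\in\Lambda_z$, and let $n\ge0$ be least with $p^{hn}\mu(t)\ge1$. The hypothesis on $H^0$ gives $v(p^ns^0)\ge1$. The analytic map $\qlog$ is bounded on the closed polydisc $v\ge1$, say by $C_0$. Hence
\[
|\qlog(s^0)|\le C_0\,p^n\le C_0\,p\,\mu(t)^{-1/h}.
\]
The lemma follows, because $t\ge(1-r)/\log p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{schwarz}]
Consider a map $\D\to\cM_H$ as in Lemma~\ref{hopf}, and a direct summand $\omega$ of rank $d$ of the integral bundle $\omega_{G^\vee}$. A frame $e$ of $\det\omega$ on $\D[r]$ is an analytic map to $\bigwedge^dM$. By Theorem~\ref{cited}(a), the lattice $\omega_z$ lies in the ball of radius $pN(r)$ in $M$. Therefore
\[
|e(z)|\le\big(pN(r)\big)^d\,\|e(z)\|\qquad(|z|\le r).
\]
For $z$ outside finitely many residue classes of $|z|=r$ we have $\|e(z)\|=\|e(\zeta_r)\|$ and $|e(z)|=|e|_r\ge|e(0)|$. The ratio $\|e(0)\|/|e(0)|$ depends on neither $e$ nor $r$. Thus
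\begin{equation}\label{upper}
T(r,f,\det\omega)\le d\log N(r)+O(1)\le\frac dh\log\frac1{1-r}+O(1).
\end{equation}

The value $h=1$ is always allowed. Applying Lemma~\ref{lift} and \eqref{upper} to the dual of $\cA$ gives the first assertion. If $\det\omega_{\cA}$ is big, then $(\det\omega_{\cA})^m\otimes A^{-1}$ has a non-zero section for some $m$. Its zero locus serves as $Z$.

Now let $f:\D\to X_{\Cp}$ be non-constant. By Lemma~\ref{lift}, all points of $f(\D)$ have isogenous reductions. Suppose that they are ordinary. A power of the Hasse invariant lifts to a section of a power of $\omega_0\otimes\omega_1$ over $W$. Along $f$ this section is a frame of norm one, so $T(r,f,K_X)=O(1)$.

Otherwise they are supersingular. Up to isogeny, $H$ is then a power of the one-dimensional formal group of height two, and we may take $h=2$. By \eqref{upper},
\[
T(r,f,\omega_i)\le\tfrac12\log\tfrac1{1-r}+O(1)\qquad(i=0,1).
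\]
Since $df\ne0$, Lemma~\ref{taut} and \eqref{KS} give $T(r,f,\omega_i)\le O(1)$ for at least one $i$. Adding the two bounds and multiplying by two proves the last assertion.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Part (1) is Proposition~\ref{propA}.

A point of $X(\Cp)$ with supersingular reduction is in the image of a map $\Theta$. It therefore lies on an unbounded disc, by Propositions~\ref{propA} and~\ref{propB}. We have just seen that a disc through a point with ordinary reduction has bounded characteristic function. The points with supersingular reduction form a non-empty union of residue classes, which is open. This proves (2).

Finally, suppose that a non-constant disc $f$ has image in a curve. Then $f$ lifts to a map $f'$ into the normalization $C$ of that curve. Since $X(\mathbb{C})$ is covered by the bidisc, $X$ contains no curve of geometric genus at most one over any algebraically closed field of characteristic zero. So $K_C$ is ample. Lemma~\ref{taut} gives $T(r,f',K_C)\le O(1)$, and hence $T(r,f,K_X)\le O(1)$. This proves (3).
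\end{proof}

\end{document}
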